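\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=420pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Vs}{\underline{\V}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\VCat}{\V\text{-}\cat{Cat}}
\newcommand{\twoCat}{2\text{-}\cat{Cat}}
\newcommand{\two}{\mathbf 2}
\newcommand{\esp}{\mathcal Sp}
\newcommand{\thg}{{\mathord{\text{--}}}}
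\newcommand{\fun}{\mathbin{\square}}
\DeclareMathOperator{\ob}{ob}

\begin{document}
\title[Commutation relations]{Commutation relations and biclosed
structures on enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garner and L\'opez Franco proved that the commuting tensor product of
categories enriched in a complete, $\ast$-biclosed normal duoidal category
is biclosed monoidal. We replace the second tensor product $\ast$ by a
commutation relation, and its closedness by the existence of centralizers.
The new hypotheses are necessary when the initial object is absorbing, and
without them even associativity can fail. Conversely, for a wide class of
bases, each biclosed tensor product which is generated by its factors comes
from a unique such relation. Over a Grothendieck topos this accounts for
every biclosed monoidal structure. We also construct lax and pseudo
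versions of the commuting tensor product, and show that $2$-categories
carry a proper class of biclosed monoidal structures.
\end{abstract}
\maketitle

\section{Introduction}

A functor $T\colon\A\times\B\to\C$ can be given one variable at a time, by
functors $T(a,\thg)$ and $T(\thg,b)$ which agree on objects, provided that
the square formed by each arrow of $\A$ with each arrow of $\B$ commutes.
If the proviso is dropped, the cartesian product is replaced by the
``funny'' tensor product. Foltz, Lair and Kelly~\cite{FKL} proved that
these are the only two biclosed monoidal structures on $\cat{Cat}$.

For categories enriched in a monoidal category $(\V,\circ,I)$, the two ways
around such a square are maps out of different objects $X\circ Y$ and
$Y\circ X$, and something more is needed in order to compare them.
Eilenberg and Kelly~\cite{EK} used a symmetry. Garner and L\'opez
Franco~\cite{GLF} used a \emph{normal duoidal} structure, which supplies a
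second tensor product $\ast$ and maps
\[
X\circ Y\xleftarrow{\ \sigma\ }X\ast Y\xrightarrow{\ \tau\ }Y\circ X\ ;
\]
this brings in the tensor product of algebraic theories and the
Boardman--Vogt tensor product of operads. Their main
result~\cite[Proposition~18]{GLF} says that, \emph{if $\V$ is complete and
$\ast$-biclosed and the commuting tensor products $\A\odot\B$ exist, then
these make $\VCat$ a biclosed monoidal $2$-category, symmetric when $\V$ is
$\ast$-braided}. Gambino, Garner and Vasilakopoulou~\cite{GGV} have since
extended the construction to monads and bimodules in double categories,
again starting from a closed second tensor product.

Our aim is to determine what this theorem needs, and which monoidal
structures it can reach. We keep from the duoidal structure only the
relation $f\sigma=g\tau$ between maps $f\colon X\circ Y\to Z$ and
$g\colon Y\circ X\to Z$, and axiomatize it as a \emph{commutation
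relation}. Theorem~\ref{thm:main} proves the conclusion of Garner and
L\'opez Franco whenever $\V$ is complete and the relation has
\emph{centralizers}. This is strictly more general: the relation need not
be duoidal, and a duoidal one may have centralizers although $\ast$ is not
closed. When $\circ$ preserves the initial object, the theorem also shows
that for a normal duoidal $\V$ these two conditions are \emph{necessary}.
One might hope that at least associativity would hold with no hypothesis,
as it does for braided $\V$. It does not: Theorem~\ref{thm:nonassoc} gives
finite categories, enriched in a presheaf topos, for which
$(\A\odot\B)\odot\C$ and $\A\odot(\B\odot\C)$ have different numbers of
arrows.

We then reverse the construction. Call a biclosed monoidal structure on
$\VCat$ \emph{of commuting type} if its unit is the usual one and each
$\A\otimes\B$ is generated by the copies of $\A$ and $\B$ within it.
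Theorem~\ref{thm:converse} shows that these structures correspond
\emph{bijectively} to commutation relations with centralizers, for a class
of bases containing all locally presentable biclosed categories and the
bases for algebraic theories and operads. If $\V$ is locally presentable
and locally cartesian closed, and $\circ$ is the product, then even the
restriction to commuting type disappears: Theorem~\ref{thm:cartesian} shows
that \emph{every} biclosed monoidal structure on $\VCat$ is of this type.
This extends the theorem of Foltz, Lair and Kelly to all Grothendieck
toposes. For instance, the biclosed monoidal structures on simplicial
categories form a countably infinite set.

For other bases the restriction is needed, as Gray's tensor
products~\cite{Gray} show. Garner and L\'opez Franco left for future work
the construction of such lax and pseudo tensor products over a duoidal
base, and Theorem~\ref{thm:lax} provides them. (For related notions of
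two-dimensional commutativity for a single monad or theory,
see~\cite{HP,Perutka}.) A variation answers a question left open by Bourke
and Gurski~\cite[\S3]{BG}, who list five biclosed monoidal structures on
$\twoCat$ and do not know if there are others: by
Theorem~\ref{thm:proper}, there is a proper class.

Several of our ideas have antecedents. Our internal homs are built as
in~\cite{GLF}; the closedness of the funny tensor product over a non-closed
base is in~\cite{Weber}. Janelidze~\cite{Janelidze} describes monoidal
structures with initial unit and jointly epimorphic inclusions by relations
on cospans, which is a one-object forerunner of
Theorem~\ref{thm:converse}. Centralizers appear as a weak form of
closedness in~\cite{BournGray}. The proof of Theorem~\ref{thm:cartesian}
develops the cocategory argument of~\cite{FKL}, as presented in~\cite{BG}
with the help of~\cite{Lumsdaine}.

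Two limits on our results should be noted. For a general base we do not
classify the structures which are not of commuting type. Also, we work over
monoidal categories, and so say nothing about the many-sorted operads and
bimodules of~\cite{GGV}.

Section~\ref{sec:background} fixes notation, and
Sections~\ref{sec:general}, \ref{sec:converse} and~\ref{sec:cartesian}
treat the general theory, its converse and the cartesian case.
Sections~\ref{sec:nonassoc} and~\ref{sec:examples} contain examples, and
Section~\ref{sec:lax} deals with commutation up to a $2$-cell.

\section{Background on enriched and duoidal categories}
\label{sec:background}

\subsection{Generalised arrows and squares}
Throughout, $(\V,\circ,I)$ is a locally small monoidal category, whose
constraints we suppress. We write $\VCat$ for the category of small
$\V$-categories, and $\I$ for the $\V$-category with one object and hom
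$I$. An \emph{$X$-arrow} $x\colon c\to d$ of a $\V$-category $\C$ is a map
$X\to\C(c,d)$; it may be restricted along any $U\to X$. Identities are
$I$-arrows, and the composite $x'x$ of an $X'$-arrow with an $X$-arrow is
an $(X'\circ X)$-arrow. A family of $\V$-functors out of $\C$ is
\emph{jointly faithful} if it is jointly monic on each hom-object.

A \emph{square of shape $(X,Y)$} in $\C$ consists of $X$-arrows $x_0,x_1$
and $Y$-arrows $y_0,y_1$ as on the left below. Its \emph{diagonals} are the
maps on the right.
\[
\vcenter{\hbox{\xymatrix{
c_{00}\ar[r]^{x_0}\ar[d]_{y_0}&c_{10}\ar[d]^{y_1}\\
c_{01}\ar[r]_{x_1}&c_{11}}}}
\qquad\qquad
\begin{aligned}
x_1y_0&\colon X\circ Y\to\C(c_{00},c_{11})\\
y_1x_0&\colon Y\circ X\to\C(c_{00},c_{11})
\end{aligned}
\]
Squares of shapes $(X,Y)$ and $(X',Y)$ with a common vertical side
\emph{paste} to one of shape $(X'\circ X,Y)$, and similarly in the other
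direction. The units for pasting are called \emph{degenerate} squares.

A \emph{sesquifunctor} $T\colon\A,\B\to\C$ consists of $\V$-functors
$T(a,\thg)$ and $T(\thg,b)$ which agree on objects. It sends an $X$-arrow
of $\A$ and a $Y$-arrow of $\B$ to a square of shape $(X,Y)$; these are
\emph{the squares of $T$}. Ternary sesquifunctors are defined similarly,
and their \emph{faces} are the sesquifunctors obtained by fixing one
variable.

When $\V$ is complete, we use two auxiliary $\V$-categories. For a set $S$,
we write $K(S)$ for the one with object set $S$ and terminal homs;
$\V$-functors $\C\to K(S)$ are just functions $\ob\C\to S$. The arrow
$\V$-category $\C^\to$ has the $I$-arrows of $\C$ as objects, and the
squares of shape $(X,I)$ with equal diagonals as $X$-arrows. It classifies
$\V$-natural transformations, and its two projections to $\C$ are jointly
faithful.

\subsection{Presentable bases}
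Call $\V$ \emph{presentable} if it is locally presentable and $\circ$ is
accessible in each variable. By~\cite[Proposition~56]{GLF}, $\VCat$ is then
locally presentable and free $\V$-categories on $\V$-graphs exist. Its
monomorphisms are the faithful $\V$-functors which are injective on
objects. Sesquifunctors out of $\A,\B$ are represented by a colimit
$\A\fun\B$ of copies of $\A$, $\B$ and $\I$. We write $\two_X$ for the free
$\V$-category on an $X$-arrow $0\to1$, so that a sesquifunctor
$\two_X,\two_Y\to\C$ is the same as a square of shape $(X,Y)$.

A small family of maps into an object \emph{generates} it if the family
factors through no proper subobject; a single generating map is an extremal
epimorphism. In locally presentable categories, generating families are
jointly epimorphic, compose, and are preserved by left adjoints.

\begin{Lemma}\label{lem:quot}
Let $W$ be an object of a locally presentable category. Let $\Phi$ be a
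class of maps out of $W$ which is closed under postcomposition, and which
contains $k$ whenever it contains each $h_ik$ for some small jointly monic
family $(h_i)$. Then $\Phi$ consists of the maps which factor through a
certain extremal quotient of $W$.
\end{Lemma}
\begin{proof}
A map lies in $\Phi$ just when the extremal epimorphism onto its image
does. Only a set of extremal quotients lie in $\Phi$; take the image of $W$
in their product.
\end{proof}

\subsection{Normal duoidal categories}\label{sec:duoidal}
A \emph{normal duoidal} structure on $\V$ is a second monoidal structure
$\ast$ whose tensor, unit and constraints are opmonoidal for $\circ$, with
invertible unit comparisons; see~\cite[\S2]{GLF}. We identify the two
units.

Let $W_1,\dots,W_m$ be $\circ$-products of objects. Form an array
$(X_{ij})$ whose $i$th row lists the factors of $W_i$ in order, padded with
copies of $I$. The opmonoidal structure of the $m$-fold tensor $\ast$ gives
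a \emph{canonical map}
\[
W_1\ast\dots\ast W_m\longrightarrow
(X_{11}\ast\dots\ast X_{m1})\circ\dots\circ(X_{1n}\ast\dots\ast X_{mn})\ ,
\]
in whose codomain we cancel the $I$'s. The maps $\sigma$ and $\tau$ are
examples. Since the $m$-fold tensor is a normal opmonoidal functor,
inserting a column of $I$'s does not change a canonical map, and following
it by a canonical map on one column gives the canonical map of the refined
array. Since the associativity of $\ast$ is opmonoidal, a canonical map may
also be computed by first merging adjacent rows. This is all the coherence
we need; for a general theorem, see~\cite{BFSV}.

\section{Commutation relations: the general theory}\label{sec:general}

\subsection{Commutation relations}
By a \emph{pair of shape $(X,Y)$} we mean maps $f\colon X\circ Y\to Z$ and
$g\colon Y\circ X\to Z$ with a common codomain.

\begin{Defn}
A \emph{commutation relation} on $\V$ is a class of pairs of specified
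shapes, written $f\sim g$, satisfying the following axioms. We say that a
square \emph{commutes} if its diagonals are related.
\begin{enumerate}[(C1)]
\item If $f\sim g$, then $hf(u\circ v)\sim hg(v\circ u)$ for all
$u\colon X'\to X$, $v\colon Y'\to Y$ and $h\colon Z\to Z'$.
\item If $(h_i)$ is a small, possibly empty, jointly monic family and
$h_if\sim h_ig$ for all $i$, then $f\sim g$.
\item In shapes $(I,Y)$ and $(X,I)$, we have $f\sim f$.
\item In each $\V$-category, commuting squares are closed under pasting.
\end{enumerate}
The relation is \emph{normal} if in shapes $(I,Y)$ and $(X,I)$ it is
equality, and \emph{symmetric} if $f\sim g$ in shape $(X,Y)$ implies
$g\sim f$ in shape $(Y,X)$.
\end{Defn}

\begin{Defn}
A \emph{left centralizer} of a pair $(f,g)$ of shape $(X,Y)$ is a subobject
of $X$ through which $u\colon U\to X$ factors just when
$f(u\circ1)\sim g(1\circ u)$. A \emph{right centralizer} is the
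corresponding subobject of $Y$. The relation is \emph{closed} if every pair
has both centralizers.
\end{Defn}

A closed relation can be tested on generating families in each variable,
since a centralizer through which such a family factors is the whole
object. If $\V$ is locally presentable, Lemma~\ref{lem:quot} shows that the
related pairs of shape $(X,Y)$ are those factoring through an extremal
quotient of $X\circ Y+Y\circ X$; we call this the \emph{universal related
pair}.

\begin{Prop}\label{prop:duoidal}
If $\V$ is normal duoidal, the condition $f\sigma=g\tau$ defines a normal
commutation relation. It is symmetric if $\V$ is $\ast$-braided, and closed
if $\V$ is $\ast$-biclosed and has equalizers.
\end{Prop}
\begin{proof}
Axioms (C1) and (C2) are clear. If $X$ or $Y$ is $I$, then $\sigma$ and
$\tau$ are the same isomorphism, which gives (C3) and normality. Given two
commuting squares side by side, restrict the three paths $x'xy$, $x'yx$ and
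$yx'x$ along the canonical maps out of $(X'\circ X)\ast Y$. The first two
agree, since their canonical maps factor through $X'\circ(X\ast Y)$, and
the last two agree, since theirs factor through $(X'\ast Y)\circ X$. With
its dual this proves (C4); compare~\cite[Lemma~16]{GLF}. A $\ast$-braiding
exchanges $\sigma$ and $\tau$ by~\cite[\S2.2]{GLF}. Finally, each
centralizer is the equalizer of transposes of $f\sigma$ and $g\tau$.
\end{proof}

\subsection{The tensor product}
Fix a commutation relation. A \emph{bifunctor} is a sesquifunctor whose
squares commute, and a \emph{trifunctor} is a ternary sesquifunctor whose
faces are bifunctors. By (C1) and (C2), bifunctors are stable under
composition with $\V$-functors on either side, and are reflected by small
jointly faithful families. We write $\A,\B\to\A\odot\B$ for the universal
bifunctor, if it exists, and call its components the \emph{coordinate
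inclusions}. For the relation of Proposition~\ref{prop:duoidal}, this is
the commuting tensor product of~\cite{GLF}; for the total relation, it is
the funny tensor product.

\begin{Prop}\label{prop:exists}
If $\V$ is presentable, then $\A\odot\B$ exists and is generated by the
coordinate inclusions.
\end{Prop}
\begin{proof}
Apply Lemma~\ref{lem:quot} to the maps out of $\A\fun\B$ which classify
bifunctors.
\end{proof}

\begin{Thm}\label{thm:main}
Let $\sim$ be a commutation relation on $\V$ for which all the tensor
products $\A\odot\B$ exist.
\begin{enumerate}[(i)]
\item If $\V$ is complete and $\sim$ is closed, then $\odot$ is part of a
biclosed monoidal structure on $\VCat$ with unit $\I$. This is symmetric if
$\sim$ is symmetric, and is a biclosed monoidal $2$-category structure if
$\sim$ is normal.
\item Suppose that $\sim$ is normal and that $\V$ has an initial object $0$
with $0\circ X\cong0\cong X\circ0$ for all $X$. If $\odot$ has a right
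adjoint in each variable, then $\V$ is complete and $\sim$ is closed.
\end{enumerate}
\end{Thm}
\begin{proof}
Given $F,G\colon\B\to\C$, call a family of $U$-arrows $p_b\colon Fb\to Gb$
a \emph{$U$-transformation} if each square of shape $(U,\B(b,b'))$ with
horizontal sides $p_b,p_{b'}$ and vertical sides $F_{bb'},G_{bb'}$
commutes.

(i) The projections of $P=\prod_b\C(Fb,Gb)$ give a square of shape
$(P,\B(b,b'))$ for each $b,b'$. The intersection $[\B,\C]_\ell(F,G)$ of the
left centralizers of these squares represents transformations $F\to G$. By
(C3) and (C4), identities and componentwise composites of transformations
are transformations. So we have a $\V$-category $[\B,\C]_\ell$, with
jointly faithful evaluations $\mathrm{ev}_b\colon[\B,\C]_\ell\to\C$. A
sesquifunctor $T$ is a bifunctor just when each family
$(T(\thg,b)_{aa'})_b$ is an $\A(a,a')$-transformation. Hence bifunctors
$\A,\B\to\C$ correspond naturally to $\V$-functors $\A\to[\B,\C]_\ell$, and
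dually to $\V$-functors $\B\to[\A,\C]_r$.

By (C3), every sesquifunctor with one argument $\I$ is a bifunctor, so that
$\I$ is a unit. By (C2), so is every sesquifunctor into $K(S)$, so that
$\ob(\A\odot\B)=\ob\A\times\ob\B$. A sesquifunctor
$\A,\B\to[\C,\D]_\ell$ is a ternary sesquifunctor $T$ whose faces
$T(a,\thg,\thg)$ and $T(\thg,b,\thg)$ are bifunctors. Since the evaluations
are jointly faithful, it is a bifunctor just when each $T(\thg,\thg,c)$ is
one. So $(\A\odot\B)\odot\C$ represents trifunctors, and by using
$[\A,\D]_r$ we see that $\A\odot(\B\odot\C)$ does too. This gives an
associativity isomorphism which commutes with the coordinate inclusions. If
$\sim$ is symmetric, we likewise get a symmetry. The coherence axioms hold
because the coordinate inclusions into any iterated tensor product are
jointly epimorphic.

Let $\sim$ be normal, so that $I$-transformations are $\V$-natural
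transformations. A family of $I$-arrows between two bifunctors, $\V$-natural
in each variable, is a sesquifunctor into $\C^\to$, and this is a bifunctor
since the projections are jointly faithful. Such families therefore
correspond to $2$-cells between $\V$-functors $\A\odot\B\to\C$; they
correspond also to $2$-cells between either pair of transposes. If $\alpha$
is a $2$-cell between $\V$-functors $\A\to\A'$, then the images of its
components under the coordinate inclusions into $\A'\odot\B$ form such a
family, by normality. This defines $\alpha\odot\B$, and dually we have
$\A\odot\beta$; they satisfy interchange by normality in shape $(I,I)$. So
$\odot$ is a $2$-functor, and the constraints and adjunctions are
$2$-natural, as one sees on components.

(ii) Here coproducts of $\V$-categories are disjoint unions, and $\two_X$
exists, with homs $I,I,X,0$. Let $\E$ represent bifunctors $\thg,\B\to\C$.
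Then any two $\V$-functors $\B\to\C$ form a bifunctor $\I+\I,\B\to\C$. On
taking the two inclusions of $\B=\two_Y$ into $\two_Y+\two_Y$ and using
(C1), we find that every pair of shape $(0,Y)$ is related. Dually, so is
every pair of shape $(X,0)$. It follows that a sesquifunctor
$\two_U,\B\to\C$ is a bifunctor just when its horizontal sides form a
$U$-transformation. So the objects of $\E$ are the $\V$-functors $\B\to\C$,
and $\E(F,G)$ represents transformations $F\to G$.

Take $\B=\sum_s\I$ and $\C=\sum_s\two_{X_s}$, with $F$ and $G$ picking out
sources and targets. Then $\E(F,G)$ is a product of the $X_s$. Next, given
$f\colon X_1\circ Y\to Z$ and $g\colon Y\circ X_0\to Z$, let $\C$ have
objects $c_{ij}$, homs
\[
\C(c_{0j},c_{1j})=X_j\ ,\qquad\C(c_{i0},c_{i1})=Y\ ,\qquad
\C(c_{00},c_{11})=Z\ ,
\]
endo-homs $I$ and other homs $0$, with composition given by $f$ and $g$.
Let $F,G\colon\two_Y\to\C$ be its vertical sides. Then $\E(F,G)$ represents
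the pairs $(u_0\colon U\to X_0,\,u_1\colon U\to X_1)$ such that
$f(u_1\circ1)\sim g(1\circ u_0)$. For $Y=I$ this is a pullback of $f$ and
$g$, by normality; so $\V$ is complete. For $X_0=X_1$, equalizing $u_0$ and
$u_1$ gives a left centralizer. Right centralizers are dual.
\end{proof}

By Proposition~\ref{prop:duoidal}, part (i) contains the theorem
of~\cite{GLF}. It goes beyond that theorem even in the symmetric case.

\begin{Ex}
Let $\V$ be a complete category whose terminal object is a separator, with
$\ast=\circ=\times$. The left centralizer of $f,g\colon X\times Y\to Z$ is
the intersection, over all points $y$ of $Y$, of the equalizers of
$f(\thg,y)$ and $g(\thg,y)$. Here $\odot$ is the product, so $\VCat$ is
cartesian closed. This applies to topological spaces, which are not
themselves cartesian closed.
\end{Ex}

\section{Commutation relations: the converse}\label{sec:converse}

\subsection{Structures of commuting type}
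In this section we assume:
\begin{enumerate}
\item[(H)] $\V$ is presentable, each $(\thg)\circ Y$ has a right adjoint,
and each $X\circ(\thg)$ sends extremal epimorphisms to epimorphisms.
\end{enumerate}
This holds for every locally presentable biclosed $\V$. It holds also for
the substitution products on $[\mathbb F,\cat{Set}]$ and on species, which
are the bases for algebraic theories and operads in~\cite{GLF}: these are
cocontinuous in the first variable, and preserve filtered colimits and
pointwise surjections in the second.

A monoidal structure $\otimes$ on $\VCat$ with unit $\I$ has coordinate
inclusions $\A\cong\A\otimes\I\to\A\otimes\B$ and
$\B\cong\I\otimes\B\to\A\otimes\B$, indexed by the objects of $\B$ and of
$\A$, and these form a sesquifunctor.

\begin{Defn}
A biclosed monoidal structure on $\VCat$ is \emph{of commuting type} if its
unit is $\I$ and the coordinate inclusions generate each $\A\otimes\B$. Two
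monoidal structures are \emph{isomorphic} if the identity functor can be
made strong monoidal from one to the other.
\end{Defn}

\begin{Thm}\label{thm:converse}
Assume \textup{(H)}. The assignment ${\sim}\mapsto\odot$ is a bijection
from closed commutation relations on $\V$ to isomorphism classes of
biclosed monoidal structures of commuting type on $\VCat$. The relation is
normal just when $\odot$ extends to a monoidal $2$-category structure, and
is symmetric just when $\odot$ admits a braiding.
\end{Thm}

Fix a structure $\otimes$ of commuting type. Call a sesquifunctor
$\A,\B\to\C$ \emph{admissible} if it factors through $\A\otimes\B$, as it
then does uniquely. Call a square admissible if the corresponding
sesquifunctor $\two_X,\two_Y\to\C$ is so. Admissibility is stable under
composition with $\V$-functors on either side. It is reflected by small
jointly monic families, because the coordinate inclusions generate. In
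particular it makes sense for squares in large $\V$-categories, on passing
to any small full subcategory containing the corners. The main point will
be that admissibility of a square depends only on its diagonals.

\subsection{Admissible squares}
\begin{Lemma}\label{lem:basic}
A sesquifunctor is admissible just when all its squares are. Admissible
squares include the degenerate ones and are closed under pasting. For any
square of shape $(X,Y)$, the maps $U\to X$ along which it restricts to an
admissible square are those factoring through a certain subobject of $X$;
and likewise for $Y$.
\end{Lemma}
\begin{proof}
Let $\E$ be the value at $\C$ of the right adjoint of $(\thg)\otimes\B$.
Its objects are the $\V$-functors $\B\to\C$, and each $b\colon\I\to\B$
induces $\mathrm{ev}_b\colon\E\to\C$. A $U$-arrow of $\E$ is an admissible
sesquifunctor $\two_U,\B\to\C$, so the $\mathrm{ev}_b$ are jointly
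faithful. Thus $T\colon\A,\B\to\C$ is admissible just when each
$\A(a,a')\to\prod_b\C(Tab,Ta'b)$ factors through
$\E(T(a,\thg),T(a',\thg))$; that is, when its restriction to each
$\two_{\A(a,a')},\B$ is admissible. With the dual statement, this proves
the first claim.

For $\B=\two_Y$, the $X$-arrows of $\E$ are the admissible squares of shape
$(X,Y)$. The identities are degenerate squares and composition is pasting.
The subobject of $X$ is the pullback along $(x_0,x_1)$ of
$\E(y_0,y_1)\rightarrowtail\C(c_{00},c_{10})\times\C(c_{01},c_{11})$. The
remaining claims are dual.
\end{proof}

\begin{Lemma}\label{lem:faithful}
Admissibility of squares is reflected by small jointly faithful families.
\end{Lemma}
\begin{proof}
Adjoining $\C\to K(\ob\C)$ to such a family makes it jointly monic. So it
suffices to show that every square in $K(S)$ is admissible. Such a square
is determined by its shape and its corners. If the corners are equal, it
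factors through the terminal $\V$-category, and is admissible. It is also
admissible if its shape is $(I,I)$. Indeed, the $\V$-functor $\two_I\to\I$
induces two projections $\two_I\otimes\two_I\to\two_I$, which show that the
four corners of $\two_I\otimes\two_I$ are distinct; so they can be sent
anywhere in $K(S)$.

For a square of shape $(X,Y)$, form a $3\times3$ grid with columns of
shapes $I,X,I$ and rows of shapes $I,Y,I$. Give its four extreme vertices
the prescribed values, and all other vertices one common value. Each of the
nine squares is of one of the two kinds above, and they paste to the given
square.
\end{proof}

By (H), there is a $\V$-category $\Vs$ whose objects are those of $\V$, and
whose $X$-arrows $A\to B$ are maps $X\circ A\to B$. The representables
$\C(c,\thg)\colon\C\to\Vs$ are jointly faithful. A square in $\Vs^\to$ may
be seen as a \emph{morphism} $s\to s'$ of squares in $\Vs$, with four
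components. The codomain projection of $\Vs^\to$ is faithful on the full
subcategory of monomorphisms. By (H), the domain projection is faithful on
that of extremal epimorphisms. So Lemma~\ref{lem:faithful} gives:
\begin{enumerate}
\item[($\dagger$)] \emph{If the components of $s\to s'$ are monic and $s'$
is admissible, then so is $s$. If they are extremal epimorphisms and $s$ is
admissible, then so is $s'$.}
\end{enumerate}

\begin{Lemma}\label{lem:natural}
A square of shape $(I,Y)$ or $(X,I)$ with equal diagonals is admissible.
\end{Lemma}
\begin{proof}
We treat shape $(I,Y)$. By Lemma~\ref{lem:faithful} we may work in $\Vs$,
where the horizontal sides are maps $\alpha_0,\alpha_1$ of $\V$ with
$\alpha_1y_0=y_1(Y\circ\alpha_0)$. If both are monic, the square has a
morphism with monic components to the degenerate square on $y_1$. If both
are extremal epimorphisms, it receives a morphism with such components from
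the degenerate square on $y_0$. In either case it is admissible by
($\dagger$). In general, factor $\alpha_i=m_ie_i$ through its image. The
square is then a pasting of four squares with equal diagonals, whose
horizontal sides are $(1,e_1)$, $(1,m_1)$, $(e_0,1)$ and $(m_0,1)$.
\end{proof}

For a pair $(f,g)$ of shape $(X,Y)$ and codomain $Z$, let $S(f,g)$ be the
square in $\Vs$ with corners $(c_{00},c_{10},c_{01},c_{11})=(I,X,Y,Z)$ and
sides $x_0=1_X$, $y_0=1_Y$, $x_1=f$ and $y_1=g$. Its diagonals are $f$ and
$g$.

\begin{Lemma}\label{lem:diagonals}
A square $s$ in $\C$ with diagonals $f,g$ is admissible just when $S(f,g)$
is.
\end{Lemma}
\begin{proof}
Each of the following moves amounts to pasting on a square of the kind in
Lemma~\ref{lem:natural}, and so preserves admissibility:
\begin{enumerate}[(a)]
\item precomposing $x_0$ and $y_0$ with an $I$-arrow;
\item postcomposing $x_1$ and $y_1$ with an $I$-arrow;
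\item for an $I$-arrow $k$, passing in either direction between
$(x_0,y_1)=(kx,y)$ and $(x_0,y_1)=(x,yk)$; and similarly at the corner
$c_{01}$.
\end{enumerate}
For example, to pass from $(x,yk)$ to $(kx,y)$ we paste on the right a
square with horizontal sides $k,1$; to return, we paste on top a square
with vertical sides $1,k$.

If $s$ is admissible, so is its image under $\C(c_{00},\thg)$. Apply (a)
with the identity $I\to\C(c_{00},c_{00})$, and then (c) with
$x_0\colon X\to\C(c_{00},c_{10})$ and $y_0\colon Y\to\C(c_{00},c_{01})$.
The result is $S(f,g)$.

Conversely, let $S(f,g)$ be admissible, let $c\in\C$, and put
$A=\C(c,c_{00})$. The $\V$-functor $(\thg)\circ A\colon\Vs\to\Vs$ sends
$S(f,g)$ to an admissible square with corners $A$, $X\circ A$, $Y\circ A$
and $Z\circ A$. Apply (b) with the composition map
$Z\circ A\to\C(c,c_{11})$, and then (c) with the maps
$X\circ A\to\C(c,c_{10})$ and $Y\circ A\to\C(c,c_{01})$ induced by $x_0$
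and $y_0$. By associativity in $\C$, the result is the image of $s$ under
$\C(c,\thg)$. So $s$ is admissible by Lemma~\ref{lem:faithful}.
\end{proof}

\subsection{Proof of the classification}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
A closed relation gives a structure of commuting type by
Proposition~\ref{prop:exists} and Theorem~\ref{thm:main}. Given $\otimes$
of commuting type, put $f\sim g$ when $S(f,g)$ is admissible. By
Lemma~\ref{lem:diagonals}, the commuting squares are exactly the admissible
ones. Now (C1) follows from restriction and move (b), (C3) from
Lemma~\ref{lem:natural}, and (C4) and closedness from
Lemma~\ref{lem:basic}. For (C2), let $h=(h_i)\colon Z\to\prod_iZ_i$ be
monic, with $h_if\sim h_ig$. The squares $S(h_if,h_ig)$ form an admissible
square in $\prod_i\Vs$ with diagonals $hf$ and $hg$, so that $hf\sim hg$.
Then $f\sim g$, by ($\dagger$) applied to $S(f,g)\to S(hf,hg)$.

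By Lemma~\ref{lem:basic}, the admissible sesquifunctors are the bifunctors.
So $\A\otimes\B\cong\A\odot\B$, compatibly with the coordinate inclusions.
Any associativity constraint commutes with these inclusions, by naturality
and unit coherence, so this is an isomorphism of monoidal structures.

For injectivity, note that isomorphic structures have the same admissible
squares. So it suffices to show, for a closed relation, that the
sesquifunctor $T\colon\two_X,\two_Y\to\C$ of a commuting square is a
bifunctor. We argue as in~\cite[\S3.6]{GLF}. Just as for $[\B,\C]_\ell$,
there is a $\V$-category whose objects are the $Y$-arrows of $\C$ and whose
$U$-arrows are the commuting squares of shape $(U,Y)$. Our square gives a
$\V$-functor from $\two_X$ into it. Hence $T$ sends any arrow of $\two_X$
and the generic arrow of $\two_Y$ to a commuting square. This gives a
$Y$-arrow of $[\two_X,\C]_r$, and so a $\V$-functor
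$\two_Y\to[\two_X,\C]_r$, whose transpose is $T$.

Finally, if $\odot$ is a monoidal $2$-category structure, we may tensor the
generic $2$-cell between the two $\V$-functors $\I\to\two_I$ with $\two_Y$.
This shows that the generic square in $\two_I\odot\two_Y$ has equal
diagonals; with its dual, this is normality. A braiding commutes with the
coordinate inclusions, and so transposes admissible squares; this is
symmetry. The converses are in Theorem~\ref{thm:main}.
\end{proof}

\section{Commutation relations: the cartesian case}\label{sec:cartesian}

\subsection{Every structure is of commuting type}
Now let $\V$ be locally presentable and locally cartesian closed, with
$\circ=\times$. Then (H) holds, $\I$ is terminal, the initial object of
$\V$ is strict, and generating families in $\V$ are stable under pullback.
Using diagonal maps, we regard a composite of $U$-arrows as a $U$-arrow. We
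say that a $U$-arrow has a property \emph{locally} if its restrictions
along some generating family for $U$ have it; members with initial domain
may always be discarded.

A family of $\V$-functors generates $\C$ just when it is jointly surjective
on objects and each generalised arrow of $\C$ is locally a composite of
arrows in the images. Indeed, as $\times$ preserves generating families,
the subobjects of the homs generated by such composites form a
sub-$\V$-category.

\begin{Thm}\label{thm:cartesian}
If $\V$ is locally presentable and locally cartesian closed, then every
biclosed monoidal structure on $\VCat$ is of commuting type. Up to
isomorphism, these structures therefore correspond bijectively to closed
commutation relations on $(\V,\times,1)$.
\end{Thm}
\begin{proof}
Let $\otimes$ be such a structure, with unit $\U$. This is non-empty, since
$\otimes$ preserves initial objects; choose $u\colon\I\to\U$. Then
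$\I\otimes\B\to\U\otimes\B\cong\B$ is a split monomorphism. The associated
idempotent on $\B$ is natural in $\B$, and so fixes objects. Thus
$\I\otimes\B\to\B$ is bijective on objects, as dually is
$\A\otimes\I\to\A$, and $\I\otimes\I\cong\I$. We also have natural
projections $\A\otimes\B\to\A\otimes\I\to\A$ and
$\A\otimes\B\to\I\otimes\B\to\B$.

We claim that $\A\otimes\B$ is generated by the $\V$-functors
$a\otimes\B\colon\I\otimes\B\to\A\otimes\B$ and
$\A\otimes b\colon\A\otimes\I\to\A\otimes\B$. This will suffice. For the
idempotent on $\U$ is constant at $u$ and fixes objects, so that $\U$ has
one object. The claim for $\A=\B=\U$ then says that the monomorphism $u$
generates $\U$, so that $\U\cong\I$; and the claim in general says that
$\otimes$ is of commuting type.

Every $\V$-category is generated by $\V$-functors from $\V$-categories of
the form $\two_X$, and $\otimes$ preserves generating families. So we need
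only prove the claim for $Q=\two_X\otimes\two_Y$. Let $\mathbf 3_X$ be two
copies of $\two_X$ glued end to end, with objects $0,1,2$. Let
$\Delta\colon\two_X\to\mathbf 3_X$ classify the composite of the two
generic arrows, and let $r_k\colon\mathbf 3_X\to\two_X$ be the identity on
the $k$th copy and constant on the other. Tensor with $\two_Y$, keeping the
same names. The pushout $Q'=\mathbf 3_X\otimes\two_Y$ is generated by two
$\V$-functors $i_1,i_2\colon Q\to Q'$, and
\[
r_k\Delta=r_ki_k=1\ ,\qquad r_1i_2=d_1e\ ,\qquad r_2i_1=d_0e\ ,\qquad
i_1d_1=i_2d_0\ ,
\]
where $d_0,d_1\colon\I\otimes\two_Y\to Q$ are induced by the objects of
$\two_X$, and $e\colon Q\to\I\otimes\two_Y$ by $\two_X\to\I$.

If $q$ is an object of $Q$, then $\Delta q$ is in the image of $i_1$ or of
$i_2$. Applying $r_2$ or $r_1$ shows that $q$ is in the image of $d_0$ or
$d_1$. So the objects of $Q$ are the four corners $c_{ij}=i\otimes j$. The
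projections show that these are distinct, and that $Q(c_{ij},c_{i'j'})$ is
initial unless $i\le i'$ and $j\le j'$. Call the image of an object of $Q'$
in $\mathbf 3_X$ its \emph{level}. Levels cannot decrease along an arrow of
non-initial shape; $i_1$ lands in levels $0,1$, and $i_2$ in levels $1,2$.

Let $\gamma$ be a generalised arrow $c_{0j}\to c_{0j'}$. Locally,
$\Delta\gamma$ is a composite of arrows from the two copies of $Q$, all at
level $0$; so $\Delta\gamma=i_1\gamma'$. Then
$\gamma=r_2\Delta\gamma=d_0e\gamma'$, so that $\gamma$ is locally in the
image of $d_0$. In the same way, using also the symmetric argument in
$\two_Y$, every arrow between two corners on a common side of $Q$ is
locally in the image of that side.

It remains to consider $\gamma\colon c_{00}\to c_{11}$. Write
$\Delta\gamma$ locally as a composite of arrows from the two copies. Those
which stay at level $1$ are locally in the image of $i_1d_1=i_2d_0$, and
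may be assigned to the first copy. So locally
$\Delta\gamma=i_2(\gamma_2)\,i_1(\gamma_1)$, with
$\gamma_1\colon c_{00}\to c_{1j}$ and $\gamma_2\colon c_{0j}\to c_{11}$. If
$j=0$, then $\gamma=r_1\Delta\gamma=d_1e(\gamma_2)\,\gamma_1$, and
$\gamma_1$ lies along a side. If $j=1$, then
$\gamma=r_2\Delta\gamma=\gamma_2\,d_0e(\gamma_1)$, and $\gamma_2$ lies
along a side. So the four sides generate $Q$, as claimed.
\end{proof}

\subsection{Enrichment in a topos}
For a topos the classification can be made explicit. We identify
$Y\times X$ with $X\times Y$.

\begin{Cor}\label{cor:topos}
If $\V$ is a Grothendieck topos, the biclosed monoidal structures on
$\VCat$ correspond, up to isomorphism, to the subfunctors
$R(X,Y)\subseteq X\times Y$ which preserve generating families in each
variable. If $\V$ is the category of presheaves on $\mathbb D$, they
correspond to the sets of spans in $\mathbb D$ which are closed under
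composition with maps into the apex and maps out of either foot.
\end{Cor}
\begin{proof}
For any subfunctor $R$, agreement on $R(X,Y)$ is a commutation relation;
(C4) holds because $R(X'\times X,Y)$ projects into $R(X',Y)$ and $R(X,Y)$,
and dually. Conversely, take any commutation relation. By (C3) and (C1),
each projection out of $X\times Y$ is related to itself, so that $1\sim1$
by (C2). The codomain of the universal related pair is therefore the union
of two copies of $X\times Y$ with a common retraction. In a topos, it is
thus the cokernel pair of a unique subobject $R(X,Y)$, and this is a
subfunctor by (C1).

If $R$ preserves generating families, the left centralizer of a pair is the
union of the subobjects of $X$ on which it is related, and dually.
Conversely, let the relation be closed, let $(X_i\to X)$ generate, and let
$R'$ be the union of the images of the $R(X_i,Y)$. The cokernel pair of
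$R'$ is related on each $X_i$, and so on $X$; hence $R'=R(X,Y)$.

For presheaves, $R$ is determined by its values on representables, whose
elements are spans. A set $\Sigma$ of spans with the stated closure
property arises in this way from the subfunctor whose elements are the
pairs $(xp,yq)$ with $(p,q)\in\Sigma$.
\end{proof}

\begin{Ex}
For $\V=\cat{Set}$ we recover the two structures of~\cite{FKL}. For
simplicial sets there are countably infinitely many. To see this, attach to
a span $[m]\leftarrow[k]\to[n]$ the word of length $k$ in the alphabet
$\{0,1\}^2$ which records, at each step, which legs increase. Spans with
the same word generate each other, since injections in $\Delta$ split. A
letter can be deleted by turning it into $(0,0)$ with degeneracies and then
restricting along a face. So a closed set of spans is determined by a set
of words closed under taking subwords. By Higman's lemma~\cite{Higman},
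such a set is specified by finitely many forbidden subwords, so there are
only countably many. The spans whose left leg takes at most $r$ values give
a different closed set for each $r$.
\end{Ex}

\section{Example: failure of associativity}\label{sec:nonassoc}

Let $\V$ be the topos of sets with an involution, with $\circ=\times$, and
put
\[
X\ast Y=\{(x,y)\in X\times Y:\text{$x$ or $y$ is fixed}\}\ .
\]
Either bracketing of $X\ast Y\ast Z$ consists of the triples with at most
one non-fixed entry, and the cartesian interchange map restricts to
$(X\times Y)\ast(Z\times W)\to(X\ast Z)\times(Y\ast W)$. So $\V$ is normal
duoidal and $\ast$-symmetric, all the axioms being inherited from $\times$.
The tensor $\ast$ even preserves coproducts and filtered colimits in each
variable. A $\V$-category is a category with an identity-on-objects
involution. A bifunctor is a sesquifunctor whose square at arrows $x,y$
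commutes in the ordinary sense whenever $x$ or $y$ is fixed. Commuting
tensor products exist by Proposition~\ref{prop:exists}.

\begin{Thm}\label{thm:nonassoc}
For this $\V$, there are finite $\V$-categories with
$(\A\odot\B)\odot\C\not\cong\A\odot(\B\odot\C)$.
\end{Thm}
\begin{proof}
Let $\E_n$ be the product of the ordinal $\{0<\dots<n\}$ with the group
$\{1,z\}$, with the involution which multiplies each arrow $i\to j$ by
$z^{j-i}$. Such an arrow is fixed just when $j-i$ is even. Take
$\A=\B=\E_2$ and $\C=\E_1$, and let $\A,\B,\C\to\mathcal P$ be the
universal trifunctor, which exists by Lemma~\ref{lem:quot}. In $\mathcal P$
and in the binary tensor products, the copies $z_\A,z_\B,z_\C$ of $z$
commute with everything. So each arrow is a lattice path times a monomial
in these, and $\mathcal P$ is finite.

The projections from $\B\odot\C$ to $\B$ and $\C$ show that a fixed arrow
of $\B\odot\C$ takes no step in $\C$, and so is a fixed arrow of $\B$ times
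a power of $z_\C$. By pasting, it follows that bifunctors out of
$\A,\B\odot\C$ are the same as trifunctors. So
$\A\odot(\B\odot\C)\cong\mathcal P$.

On the other hand, $(\A\odot\B)\odot\C$ is generated by a trifunctor, so it
is a quotient of $\mathcal P$. Let $w\colon(0,0)\to(2,2)$ be a path of four
unit steps taken alternately in $\A$ and in $\B$. The involution multiplies
$w$ by $z_\A^2z_\B^2=1$, so $w$ is fixed in $\A\odot\B$. Hence it commutes
in $(\A\odot\B)\odot\C$ with the unit step of $\C$. It does not do so in
$\mathcal P$. Indeed, give the group $S_3$ the trivial involution; send
each $z$ to $1$, and the unit steps of $\A,\B,\C$ to $(12),(23),(12)$
respectively. This is a trifunctor, since every fixed arrow of a factor
goes to $1$. It sends $w$ to a $3$-cycle, which does not commute with
$(12)$. So $(\A\odot\B)\odot\C$ has fewer arrows than $\mathcal P$.
\end{proof}

\section{Example: linear categories and operads}\label{sec:examples}

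\subsection{Linear categories}
\begin{Prop}
For a commutative ring $k$, the structures of commuting type on $k$-linear
categories correspond to the ideals of $k$.
\end{Prop}
\begin{proof}
A closed relation on $k$-modules is determined in shape $(k,k)$. There the
universal related pair has codomain $k^2/N$ for a submodule $N$, and (C3)
forces $N=\{(a,-a):a\in\mathfrak a\}$ for an ideal $\mathfrak a$.
Conversely, for each $\mathfrak a$, the requirement that $\mathfrak a$
annihilate every $f(x\otimes y)-g(y\otimes x)$ is a closed commutation
relation.
\end{proof}

\begin{Ex}
Not every closed normal relation is duoidal. Let $\V$ be $\mathbb N$-graded
vector spaces, and let $D\subseteq\mathbb N^2$ consist of the two axes
together with $(1,1)$ and $(2,1)$. Put $f\sim g$ when
$f(x\otimes y)=g(y\otimes x)$ for all homogeneous $x,y$ whose pair of
degrees lies in $D$. This is closed and normal, with (C4) holding because
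$D$ is down-closed. Suppose it came from a normal duoidal structure, and
write $k_r$ for a line in degree $r$. Testing on the pair $(1,0)$ shows
that $\sigma_{r,s}\colon k_r\ast k_s\to k_{r+s}$ is a split epimorphism for
$(r,s)\in D$, and is zero otherwise. The canonical map
$k_1\ast k_1\ast k_1\to k_3$ would then be both the split epimorphism
$\sigma_{2,1}(\sigma_{1,1}\ast1)$ and the zero map
$\sigma_{1,2}(1\ast\sigma_{1,1})$.
\end{Ex}

\subsection{Symmetric operads}
Let $\esp$ be the category of species with the substitution product, so
that one-object $\esp$-categories are symmetric operads. By~\cite[\S6]{GLF}
it is normal duoidal and $\ast$-biclosed, and its commuting tensor product
extends that of Boardman and Vogt. There is essentially no alternative.

\begin{Prop}
There are exactly two structures of commuting type on
$\esp\text{-}\cat{Cat}$: the funny tensor product and the commuting tensor
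product.
\end{Prop}
\begin{proof}
Let $\sim$ be a closed relation. It is determined by the shapes
$(y_m,y_n)$, where $y_m$ is the representable at $m$. We identify both
$y_m\circ y_n$ and $y_n\circ y_m$ with $y_{mn}$, indexing the variables by
$m\times n$. Say that operations $\phi,\psi$ of an operad
\emph{$\sim$-commute} if
$\phi(\psi,\dots,\psi)\sim\psi(\phi,\dots,\phi)$. When one of them is held
fixed, the others form a centralizer, which is a suboperad by (C3) and
(C4).

We first show that $1\sim1$ in shape $(y_m,y_n)$. Let $M$ be the free
commutative monoid on $u_1,\dots,u_m,v_1,\dots,v_n$, and let $\mathcal O$
be the operad of formal sums $\sum a_ix_i$ with $a_i\in M$. The sums with
all $a_i=1$ form a copy of the terminal operad, so they $\sim$-commute with
each other by (C2). Unary operations $\sim$-commute with everything, on
either side, by (C3). Hence $\sum u_ix_i$ and $\sum v_jx_j$
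$\sim$-commute. Both diagonals are $\sum u_iv_jx_{ij}$, which has trivial
stabilizer and so is a monomorphism $y_{mn}\to\mathcal O$. Now apply (C2).

The universal related pair thus lies between $y_{mn}+y_{mn}$ and $y_{mn}$.
As $y_{mn}$ is a single orbit, it is one of the two. So in shape
$(y_m,y_n)$ the relation is either total or equality; let $D$ be the set of
$(m,n)$ where it is equality. Suppose that $(m,n)\in D$ and
$(m',n)\notin D$. In the endomorphism operad of the set $\mathbb Z$, let
$\psi=2(x_1+\dots+x_n)$. The operations which $\sim$-commute with $\psi$
include all linear ones and all those of arity $m'$. By composition, they
include the $m$-ary operation constant at $1$. As $(m,n)\in D$, this gives
$1=2n$, which is absurd. The same argument applies in the second variable,
so $D$ is empty or all of $\mathbb N^2$.
\end{proof}

\section{Commutation up to a $2$-cell}\label{sec:lax}

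The tensor products of this section are not generated by their coordinate
inclusions, so we need a different argument for coherence. By a \emph{face}
of an iterated tensor product with unit $\I$, we mean a $\V$-functor into
it obtained by choosing an object in one factor.

\begin{Lemma}\label{lem:pentagon}
Let $\otimes$ be a functor of two variables on $\VCat$ with unit $\I$, such
that every object of $\A\otimes\B$ has the form $a\otimes b$. Let
$\alpha\colon(\A\otimes\B)\otimes\C\to\A\otimes(\B\otimes\C)$ be a natural
isomorphism which reduces to the unit constraints when any argument is
$\I$. If the faces of each $(\A\otimes\B)\otimes\C$ are jointly
epimorphic, then these data form a monoidal structure.
\end{Lemma}
\begin{proof}
The triangle axiom is assumed, and the pentagon commutes whenever one of
its four arguments is $\I$. The hypothesis for $\A\otimes\B,\C,\D$ shows
that the faces of $((\A\otimes\B)\otimes\C)\otimes\D$ are jointly
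epimorphic. So the pentagon commutes in general, by naturality.
\end{proof}

\subsection{Lax and pseudo tensor products}
Let $\V$ be a \emph{normal duoidal $2$-category}, meaning that all the
structure is $\cat{Cat}$-enriched. A \emph{lax square} in a $\V$-category
is a square together with a $2$-cell
\[
\gamma\colon(x_1y_0)\sigma\Rightarrow(y_1x_0)\tau\colon
X\ast Y\to\C(c_{00},c_{11})\ .
\]
We write this as $xy\Rightarrow yx$, omitting subscripts and canonical
maps. Two lax squares side by side paste to the composite
$x'xy\Rightarrow x'yx\Rightarrow yx'x$ on $(X'\circ X)\ast Y$. Here the
two $2$-cells are whiskered and then restricted along the canonical maps to
$X'\circ(X\ast Y)$ and $(X'\ast Y)\circ X$. Vertical pasting is dual. By
Section~\ref{sec:duoidal}, these $2$-cells are composable and pasting is
associative, its units being the degenerate squares with identity
$2$-cells.

The two pastings satisfy interchange. Indeed, on
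$(X'\circ X)\ast(Y'\circ Y)$, the two ways of pasting a $2\times2$ grid
have the form
\[
x'xy'y\Rightarrow x'y'xy\Rightarrow w\Rightarrow y'x'yx\Rightarrow y'yx'x
\]
with $w=y'x'xy$ or $w=x'y'yx$. In both cases the two middle steps are
restricted from $(X'\ast Y')\circ(X\ast Y)$, where their composites agree
because $\circ$ is a $2$-functor.

\begin{Defn}
A \emph{lax bifunctor} is a sesquifunctor $\A,\B\to\C$ together with a lax
structure on each of its squares of shape $(\A(a,a'),\B(b,b'))$. In each
variable, we require that restriction along an identity give a unit for
pasting, and that restriction along a composition map give the pasted
square. It is a \emph{pseudo bifunctor} if the $2$-cells are invertible.
\end{Defn}

\begin{Thm}\label{thm:lax}
Let $\V$ be a normal duoidal $2$-category which is complete, cocomplete and
$\ast$-biclosed in the $\cat{Cat}$-enriched sense, and whose underlying
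$\circ$-monoidal category is presentable. Then lax bifunctors are
represented by a biclosed monoidal structure $\boxtimes$ on $\VCat$ with
unit $\I$. The same holds for pseudo bifunctors.
\end{Thm}
\begin{proof}
A $2$-cell between $W$-arrows is an arrow whose shape is the copower
$\two\cdot W$ by the arrow category. So we may adjoin the required
$2$-cells to $\A\fun\B$ by pushouts along $\two_{W+W}\to\two_{\two\cdot W}$,
and then impose the axioms by coequalizers. This gives $\A\boxtimes\B$. A
sesquifunctor with one argument $\I$, or with codomain $K(S)$, has a unique
lax structure. So $\I$ is a unit, and the objects of $\A\boxtimes\B$ are
pairs.

A \emph{lax $U$-transformation} $F\to G\colon\B\to\C$ is a family of
$U$-arrows $p_b\colon Fb\to Gb$, with lax structures on the squares of
shape $(U,\B(b,b'))$ which respect identities and composition in $\B$. A
\emph{modification} is a family of $2$-cells $p_b\Rightarrow p'_b$
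commuting with the lax structures. The resulting $2$-functor of $U$ is
obtained from $\V(U,\prod_b\C(Fb,Gb))$ by an inserter and equifiers, taken
along maps into products of $2$-functors $\V(U\ast Y,Z)$. These are all
representable, so it is represented by an object $[\B,\C]_\ell(F,G)$. By
interchange, the horizontal pasting of lax transformations is again a lax
transformation. We obtain a $\V$-category $[\B,\C]_\ell$ with evaluation
$\V$-functors to $\C$. By the definitions, $\V$-functors
$\A\to[\B,\C]_\ell$ are lax bifunctors $\A,\B\to\C$. The right hom
$[\A,\C]_r$ is dual.

Consider now a lax bifunctor $\A,\B\to[\C,\D]_\ell$. Its underlying
sesquifunctor is a ternary sesquifunctor $T$ with lax bifunctor structures
on the faces $T(a,\thg,\thg)$ and $T(\thg,b,\thg)$. Its own $2$-cells are
modifications, so its axioms can be checked componentwise. They therefore
amount to lax bifunctor structures on the faces $T(\thg,\thg,c)$, subject
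to the modification condition. Put $X=\A(a,a')$, $Y=\B(b,b')$ and
$Z=\C(c,c')$. On expanding the pasted transformations $(xy)\sigma$ and
$(yx)\tau$, this condition becomes the equation
\begin{equation}\label{eq:yb}
(xyz\Rightarrow yxz\Rightarrow yzx\Rightarrow zyx)=
(xyz\Rightarrow xzy\Rightarrow zxy\Rightarrow zyx)
\end{equation}
on $(X\ast Y)\ast Z$, each step being restricted along a canonical map. In
the same way, a lax bifunctor $\B,\C\to[\A,\D]_r$ is a ternary
sesquifunctor with lax structures on all faces which satisfy~\eqref{eq:yb}
on $X\ast(Y\ast Z)$. By Section~\ref{sec:duoidal}, the associativity of
$\ast$ identifies the two equations.

So $(\A\boxtimes\B)\boxtimes\C$ and $\A\boxtimes(\B\boxtimes\C)$ represent
the same data, and these data are determined by their faces. The resulting
natural isomorphism commutes with the faces, and so reduces to the unit
constraints when an argument is $\I$. Now Lemma~\ref{lem:pentagon} applies.
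For pseudo bifunctors, adjoin invertible $2$-cells and use iso-inserters.
\end{proof}

If $\V$ is locally discrete, both structures are the commuting tensor
product. For $\V=\cat{Cat}$ they are the lax and pseudo Gray tensor
products. For $\cat{Cat}$-valued species, with the duoidal structure
of~\cite[\S6.2]{GLF}, they give lax and pseudo Boardman--Vogt tensor
products of $\cat{Cat}$-operads.

\subsection{Tensor products of $2$-categories}
The five structures on $\twoCat$ listed in~\cite[\S3]{BG} are the funny and
cartesian products and the lax, oplax and pseudo Gray products.
Theorem~\ref{thm:main} already gives three more. They come from the
relations on $(\cat{Cat},\times)$ of agreement on $\ob X\times\ob Y$, on
$X\times\ob Y$ and on $\ob X\times Y$. These are commutation relations as
in Corollary~\ref{cor:topos}, and each centralizer is the subcategory on
which the relevant equations hold. In each case $\two\odot\two$ is a
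commutative square, which among the five is true only of the cartesian
product; and they differ from that product and from each other by
Theorem~\ref{thm:converse}. Outside commuting type there are many more.

\begin{Thm}\label{thm:proper}
There is a proper class of pairwise non-isomorphic biclosed monoidal
structures on $\twoCat$.
\end{Thm}
\begin{proof}
Fix a set $S$. An \emph{$S$-bifunctor} is a sesquifunctor $\A,\B\to\C$ with
a $2$-cell $\gamma_s(x,y)\colon xy\Rightarrow yx$ for each $s\in S$ and all
$1$-cells $x$ of $\A$ and $y$ of $\B$. We require each $\gamma_s$ to send
identities to identities and composites to pastings in each variable, but
impose no naturality in the $2$-cells of $\A$ or $\B$. As before,
$S$-bifunctors are represented by some $\A\otimes_S\B$, whose objects are
pairs, and $\I$ is a unit.

Let $[\B,\C]_\ell$ have the $2$-functors as objects. Its $1$-cells are
families of $1$-cells $p_b$ together with $2$-cells $\gamma_s(p,y)$
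satisfying the above conditions in $y$. Its $2$-cells are \emph{arbitrary}
families $p_b\Rightarrow p'_b$. The $1$-cells compose by pasting, using the
interchange law in $\C$, and the $2$-cells compose componentwise. Then
$2$-functors $\A\to[\B,\C]_\ell$ are $S$-bifunctors, and $[\A,\C]_r$ is
dual.

As the $2$-cells of these homs are unconstrained, no equation
like~\eqref{eq:yb} arises. An $S$-bifunctor $\A,\B\to[\C,\D]_\ell$, like
one $\B,\C\to[\A,\D]_r$, is just a ternary sesquifunctor with an
$S$-bifunctor structure on each face. So $\otimes_S$ is biclosed monoidal
by Lemma~\ref{lem:pentagon}. Finally, $\two\otimes_S\two$ is a
non-commuting square whose non-identity $2$-cells form a copy of $S$. Sets
of different cardinalities therefore give non-isomorphic structures.
\end{proof}

\end{document}
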